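\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SHF}{\mathscr{Z}^{\vartheta}_t}
\newcommand{\ue}{u^{\vartheta,\e}_t}

\title{The lower tail of the critical $2d$ stochastic heat flow\\ from Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the logarithm of the mass $\SHF(B_r(0),B_r(a))$ of the critical two-dimensional stochastic heat flow has a lower tail that decays at least at a Gaussian rate. This contains Nakashima's stretched exponential bound. After discarding at most half of the paths in the Feynman--Kac formula, one Cameron--Martin shift and one application of Jensen's inequality bound each negative moment by the preceding one. The only estimate needed on the model is the boundedness of its second moment. The proof uses no space-time tubes, and it does not use Ehrhard's inequality or stochastic control, which underlie the Gaussian bound of Liu and Xie.
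\end{abstract}

\section{Introduction and main results}

The KPZ equation \cite{KPZ86} is a model of random interface growth. It is formally solved by $\log u$, where $u$ solves the stochastic heat equation
\begin{equation}
\partial_t u=\tfrac12\Delta u+\beta u\dot{\mathcal W}\tag{SHE}
\end{equation}
and $\dot{\mathcal W}$ is a space-time white noise. To take this logarithm one has to know that $u$ is rarely small. In one space dimension, such information is provided by \cite{Mue91,Mor14}.

In two dimensions the equation has to be renormalized. Fix a symmetric probability density $j\in C_c^\infty(\R^2)$, put $j_\e(x)=\e^{-2}j(x/\e)$, and let $\dot{\mathcal W}^\e$ be the spatial convolution of $\dot{\mathcal W}$ with $j_\e$. For $\vartheta\in\R$ and small $\e>0$, let $u^{\vartheta,\e}$ solve the It\^o equation
\begin{equation}\label{eq:she}
\partial_t u^{\vartheta,\e}=\tfrac12\Delta u^{\vartheta,\e}+\beta_{\vartheta,\e}\,u^{\vartheta,\e}\dot{\mathcal W}^\e,
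\qquad
\beta_{\vartheta,\e}^2=\frac{2\pi}{|\log\e|}+\frac{\pi\vartheta+c_j}{|\log\e|^2}.
\end{equation}
The constant $c_j$ depends only on $j$, and its value will play no role. As $\e\to0$, the fundamental solution of \eqref{eq:she} converges to a locally finite random measure $\SHF(\dd x,\dd y)$ on $\R^2\times\R^2$ \cite{Tsa24}. This is the \emph{critical $2d$ stochastic heat flow}, which Caravenna, Sun and Zygouras first constructed from directed polymers \cite{CSZ23}. We write
\[
\SHF(\phi,\psi)=\iint\phi(x)\psi(y)\,\SHF(\dd x,\dd y)
\]
and identify a set with its indicator function. We denote by $B_r(a)$ the open ball with center $a$ and radius $r$, and by $C_{c,+}(\R^2)$ the set of nonnegative continuous functions with compact support. By convention, $\log0=-\infty$.

Nakashima \cite{Nak25} proved that for every $\alpha>2$ there is $C>0$ such that
\begin{equation}\label{eq:nak}
P\left(\log\SHF(B_r(0),B_r(a))<-x\right)\le\exp\left(-Cx^{\frac{2}{\alpha+1}}\right)\quad\text{for all large }x.
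\end{equation}
His proof confines the Brownian paths to many disjoint space-time tubes. It then combines a Girsanov transformation with a second moment estimate for shrinking balls. Clark and Tsai \cite{CT25} independently obtained strict positivity from a conditional Gaussian multiplicative chaos structure.

More recently, Liu and Xie \cite{LX26} proved that the mass of the flow has all negative moments and that its logarithm has a Gaussian lower tail. Their negative moment bounds are an input to the construction of the critical $2d$ KPZ process \cite{BCC26}. They use that the logarithm of a partition function is a convex function $F$ of a Gaussian vector $g$. They then appeal to Ehrhard's inequality \cite{Ehr83} and to the convexity of $\lambda\mapsto\lambda^{-1}\log E[e^{\lambda F(g)}]$, which Chen \cite{Che23} proved by stochastic control; see also \cite{FMP25}. Other lower tail bounds for convex functions are deduced from Ehrhard's inequality in \cite{PV18} and \cite[Proposition 2.6]{BNU26}.

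The purpose of this note is to show that a much more elementary argument gives the following bound.

\begin{thm}[Gaussian bound for the lower tail]\label{thm:main}
For all $\vartheta\in\R$, $t>0$, $a\in\R^2$ and $r>0$, there is $C_{\vartheta,a,r,t}>0$ such that, for all sufficiently large $x$,
\[
P\left(\log\SHF(B_r(0),B_r(a))<-x\right)\le\exp\left(-C_{\vartheta,a,r,t}\,x^2\right).
\]
In particular, \eqref{eq:nak} holds for every $\alpha>2$. The same bound holds for $\SHF(\phi,\psi)$ whenever $\phi,\psi\in C_{c,+}(\R^2)$ are nonzero, with a constant depending on $\vartheta,t,\phi,\psi$.
\end{thm}

The two applications given in \cite{Nak25} follow at once.

\begin{thm}[Integrability]\label{thm:int}
For $\vartheta,t,a,r$ as above, both $|\log\SHF(B_r(0),B_r(a))|$ and $\SHF(B_r(0),B_r(a))^{-1}$ have finite moments of all positive orders.
\end{thm}

\begin{thm}[Positivity on all balls]\label{thm:pos}
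Fix $\vartheta\in\R$, $t>0$ and a nonzero $\phi\in C_{c,+}(\R^2)$. Almost surely, $\SHF(\phi,B)>0$ for every open ball $B\subset\R^2$.
\end{thm}

\begin{rem}
The Gaussian rate is due to \cite{LX26}, where it is stated for $\SHF(\phi,1)$. The contribution of this note is the proof, and specifically the recursion \eqref{eq:rec}. Its ingredients are familiar. Size-biasing a polymer partition function along a sampled path appears in \cite{Bir04}. The same change of measure is used in \cite{GHSS18} to bound negative moments of Gaussian multiplicative chaos. Deducing tail bounds by comparing a variable with its size-biased version is the idea behind Janson's inequality \cite{Jan90} and bounded size-bias couplings \cite{AB15}. Restricting a measure of finite energy to a set on which its potential is bounded is a standard step in potential theory.
\end{rem}

\section{Preliminaries}

Fix $\vartheta\in\R$, $t>0$ and nonzero $\phi,\psi\in C_{c,+}(\R^2)$. Let $u^{\vartheta,\e}$ solve \eqref{eq:she} with initial condition $\phi$, and put
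\[
\ue(\phi,\psi)=\int_{\R^2}u^{\vartheta,\e}(t,y)\psi(y)\,\dd y.
\]
We use two known facts about this quantity. The first identifies its limit \cite[Proposition 1.5]{Tsa24}. The second goes back to Bertini and Cancrini \cite{BC98}; see also \cite{GQT21}.

\begin{prop}\label{prop:known}
As $\e\to0$,
\begin{enumerate}
\item[\rm(i)] $\ue(\phi,\psi)$ converges in distribution to $\SHF(\phi,\psi)$;
\item[\rm(ii)] $E[\ue(\phi,\psi)^2]$ stays bounded.
\end{enumerate}
\end{prop}

Next we fix notation for Gaussian exponentials. Let $\xi=(\xi_i)_{i\ge1}$ be independent standard Gaussian variables. For $h\in\ell^2$, set
\[
Y(h,\xi)=\exp\Big(\sum_{i\ge1}h_i\xi_i-\tfrac12\|h\|^2\Big)
\]
if the series converges, and $Y(h,\xi)=0$ otherwise. The function $Y$ is jointly measurable, and $Y(h,\xi)>0$ almost surely for each $h$. For all $g,h\in\ell^2$ and every sequence $\xi$,
\begin{equation}\label{eq:shift}
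Y(g,\xi+h)=e^{\langle g,h\rangle}\,Y(g,\xi).
\end{equation}
The Cameron--Martin formula states that, for every measurable $F:\R^{\mathbb N}\to[0,\infty]$,
\begin{equation}\label{eq:CM}
E[Y(h,\xi)F(\xi)]=E[F(\xi+h)].
\end{equation}
In particular, $E[Y(h,\xi)]=1$ and $E[Y(g,\xi)Y(h,\xi)]=e^{\langle g,h\rangle}$.

Finally, we write the Feynman--Kac formula in this notation. Let $\mathbf P_x$ be the law of planar Brownian motion started at $x$, and let $p_t(x,y)$ be its transition density. Define a number $m>0$ and a probability measure $\nu$ on $C([0,t],\R^2)$ by
\[
m=\iint\phi(x)p_t(x,y)\psi(y)\,\dd x\,\dd y,
\qquad
\nu(\dd\omega)=\frac1m\int_{\R^2}\phi(x)\psi(\omega_t)\,\mathbf P_x(\dd\omega)\,\dd x.
\]
To a path $\omega$ associate the function $h_\omega(s,y)=\beta_{\vartheta,\e}\,j_\e(\omega_s-y)$ in $L^2([0,t]\times\R^2)$. We identify this space with $\ell^2$ by means of an orthonormal basis, and we let $\xi$ be the coordinates of the white noise in that basis. Then $\sum_i(h_\omega)_i\xi_i=\beta_{\vartheta,\e}\int_0^t\dot{\mathcal W}^\e(s,\omega_s)\,\dd s$, and the Feynman--Kac formula for \eqref{eq:she} (see \cite{BC95,BC98}) reads
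\begin{equation}\label{eq:FK}
\frac{\ue(\phi,\psi)}{m}=\int Y(h_\omega,\xi)\,\nu(\dd\omega)\quad\text{almost surely.}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Idea of the proof}

For a single exponential $Y=Y(h,\xi)$, size-biasing is multiplication by the constant $M=E[Y^2]$. Hence
\[
E[Y^{-(n-1)}]=E[Y\cdot Y^{-n}]=M^{-n}E[Y^{-n}],
\]
which determines the negative moments recursively, starting from $E[Y^0]=1$.

For the mixture \eqref{eq:FK}, size-biasing samples a path $\omega$ and multiplies the weight of each path $\omega'$ by $e^{\langle h_\omega,h_{\omega'}\rangle}$. This factor is enormous when the two paths stay close. However, $z\mapsto z^{-n}$ is convex, so we may average the factor over $\omega$ \emph{while the noise is held fixed}. For at least half of the paths $\omega'$, the average is at most twice the second moment. If we keep only these paths, the recursion survives as an inequality in the direction we need.

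\subsection{Proof of Theorem \ref{thm:main}}

The theorem rests on the following lemma.

\begin{lem}\label{lem:key}
Let $(S,\nu)$ be a probability space, let $\omega\mapsto h_\omega$ be a measurable map from $S$ to $\ell^2$, and set $Z=\int Y(h_\omega,\xi)\,\nu(\dd\omega)$. If $E[Z^2]\le M<\infty$, then for every integer $n\ge0$,
\[
E[Z^{-n}]\le2^n(4M)^{n(n+1)/2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We can choose nonzero $\phi,\psi\in C_{c,+}(\R^2)$ with $\phi\le1_{B_r(0)}$ and $\psi\le1_{B_r(a)}$. Then $\SHF(B_r(0),B_r(a))\ge\SHF(\phi,\psi)$, so it suffices to prove the assertion about $\SHF(\phi,\psi)$.

By Proposition \ref{prop:known}(ii), there is $M\ge1$ that bounds the second moment of \eqref{eq:FK} for all small $\e$. Put $\lambda=\log(4M)$, so that $2^n\le e^{\lambda n/2}$. Proposition \ref{prop:known}(i), Markov's inequality and Lemma \ref{lem:key} give
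\[
P\left(\SHF(\phi,\psi)<me^{-y}\right)
\le\liminf_{\e\to0}P\left(\ue(\phi,\psi)<me^{-y}\right)
\le\exp\left(-ny+\frac{\lambda}{2}n(n+2)\right).
\]
For $y\ge\lambda$ take $n=\lfloor y/\lambda\rfloor-1$. The exponent is then
\[
y-\frac{y^2}{2\lambda}+\frac\lambda2\left(\Big(n+1-\frac y\lambda\Big)^2-1\right)\le y-\frac{y^2}{2\lambda}.
\]
Setting $y=x+\log m$ proves the theorem, with any constant smaller than $1/(2\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Define
\[
D(\omega')=\int e^{\langle h_\omega,h_{\omega'}\rangle}\,\nu(\dd\omega),
\qquad G=\{D\le2M\}.
\]
Since $\int D\,\dd\nu=E[Z^2]\le M$, Markov's inequality gives $\nu(G)\ge\frac12$. Let
\[
\mu=\nu(\,\cdot\mid G),\qquad V(\xi)=\int Y(h_\omega,\xi)\,\mu(\dd\omega).
\]
Then $\mu\le2\nu$, so $V\le2Z$. Also $0<V<\infty$ almost surely, by Fubini's theorem. The measure $\mu$ is carried by $G$, so \eqref{eq:shift} gives, for every $\xi$,
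\begin{equation}\label{eq:avg}
\int V(\xi+h_\omega)\,\mu(\dd\omega)
=\int\left(\int e^{\langle h_\omega,h_{\omega'}\rangle}\mu(\dd\omega)\right)Y(h_{\omega'},\xi)\,\mu(\dd\omega')
\le4M\,V(\xi).
\end{equation}
For $n\ge1$ we apply, in turn, the Cameron--Martin formula \eqref{eq:CM}, Jensen's inequality for $\mu$, and \eqref{eq:avg}:
\begin{equation}\label{eq:rec}
\begin{aligned}
E[V^{-(n-1)}]=E[V\cdot V^{-n}]
&=E\left[\int V(\xi+h_\omega)^{-n}\,\mu(\dd\omega)\right]\\
&\ge E\left[\left(\int V(\xi+h_\omega)\,\mu(\dd\omega)\right)^{-n}\right]
\ge(4M)^{-n}E[V^{-n}].
\end{aligned}
\end{equation}
All integrands are nonnegative, so these steps require no integrability assumption. Starting from $E[V^0]=1$, we obtain $E[V^{-n}]\le(4M)^{1+2+\dots+n}$. The lemma follows because $Z\ge V/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:int} and \ref{thm:pos}]
Write $X=\SHF(B_r(0),B_r(a))$. By Theorem \ref{thm:main}, $X^{-1}$ has all positive moments, and hence so does $(\log X)_-$. To treat $(\log X)_+$, take $\phi,\psi\in C_{c,+}(\R^2)$ that dominate the indicators of the two balls. Proposition \ref{prop:known}(i), Fatou's lemma and \eqref{eq:FK} give $E[X]\le m<\infty$. Since $(\log X)_+^p\le C_pX$ for each $p>0$, Theorem \ref{thm:int} follows.

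For each ball $B$ with rational center and radius, choose a nonzero $\psi_B\in C_{c,+}(\R^2)$ with $\psi_B\le1_B$. Letting $x\to\infty$ in Theorem \ref{thm:main} shows that $\SHF(\phi,\psi_B)>0$ almost surely. There are countably many such balls, and every open ball contains one of them. This proves Theorem \ref{thm:pos}.
\end{proof}

\begin{rem}
The single step $n=1$ of \eqref{eq:rec} gives $E[Z^{-1}]\le8M$. This yields a tail of order $e^{-x}$, which is already stronger than \eqref{eq:nak}.
\end{rem}

\begin{rem}
The numerical factors in Lemma \ref{lem:key} can be removed. A product of $k$ independent copies of $Z$ is again of the form treated there, on the space $(S^k,\nu^{\otimes k})$, and its second moment is $E[Z^2]^k$. Therefore
\[
E[Z^{-n}]^k\le2^n\big(4E[Z^2]^k\big)^{n(n+1)/2}.
\]
Taking $k$-th roots and letting $k\to\infty$ gives $E[Z^{-n}]\le E[Z^2]^{n(n+1)/2}$. This is the moment comparison inequality of \cite{LX26} for negative integer exponents. It is an equality when $S$ is a single point.
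\end{rem}

\end{document}
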